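# HEREDITARILY "QUOTIENT = FACTOR" BOOLEAN ALGEBRAS, ORDINALS AND MARTIN'S MAXIMUM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin's Maximum implies that a Boolean algebra all of whose homomorphic images are $Q=F$ is the interval algebra of a well order. Under the same axiom we classify the retractive $Q=F$ algebras, and more generally the strongly Hausdorff compact CO spaces, in all cardinalities. In $L$ the first statement fails in every uncountable regular cardinality that is not weakly compact. This answers a question of Bonnet and Rubin.

Throughout, *space* means compact Hausdorff space. The main result is:

**0.1 Theorem.** *Assume Martin's Maximum (MM).*

1. *A space is HCO iff it is an ordinal space. So all homomorphic images of a Boolean algebra $B$ are $Q=F$ iff $B$ is isomorphic to the interval algebra of a well order.*
2. *A strongly Hausdorff space is CO iff it is standard. This applies to all retractive spaces and all hereditarily collectionwise normal spaces. In particular, retractive $Q=F$ algebras are superatomic.*
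3. *A space is an ordinal space iff it includes no wedge and all its closed subspaces of density $\le\aleph_1$ are ordinal spaces.*

The terms have the following meaning.

**0.2 Definition.**

1. A space is *CO* if each closed subspace is homeomorphic to a clopen one. For a Stone space this says that the algebra is $Q=F$: each quotient is isomorphic to a factor. A space is *HCO* if all its closed subspaces are CO.
2. An *ordinal space* is empty or homeomorphic to a successor ordinal.
3. $A(\omega_1)$ is the one-point compactification of a discrete set of size $\aleph_1$. A *wedge* is a copy of the ordered space $\kappa+1+\mu^*$, where $\kappa\ge\mu\ge\omega$ are regular and $\kappa>\omega$. The added point, respectively the middle point, is the *centre*.
4. A space is *standard* if it is the sum of a successor ordinal $\beta$ and finitely many wedges and copies of $A(\omega_1)$. Here we require $\beta>\kappa\cdot\omega$ for each summand $\kappa+1+\mu^*$, and $\beta>\omega^2$ if $A(\omega_1)$ occurs. The empty space is standard too.
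5. A space is *strongly Hausdorff* [BR] if for every discrete subspace $D$ there are pairwise disjoint open sets $U_x\ni x$ $(x\in D)$ such that the family $\{U_x\}$ accumulates only at points of $\overline D\setminus D$. It is *retractive* if it retracts onto each nonempty closed subspace.

Shelah [Sh] obtained restrictions on $Q=F$ algebras from cardinal arithmetic. Bekkali, Bonnet and Rubin [BBR] classified the CO interval spaces. Bonnet and Rubin [BR] proved that the standard spaces are exactly the CO spaces which are continuous images of compact ordered spaces. Such images are strongly Hausdorff.

Their classification cannot be extended to all strongly Hausdorff spaces in ZFC. From $\diamondsuit$, Bonnet and Shelah [BS] built a retractive, separable HCO space of size $\aleph_1$ (see Roitman [Ro] for related work under CH). Hence 0.1(1) and 0.1(2) are independent of ZFC, relative to a supercompact cardinal.

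The construction of [BS] is confined to $\aleph_1$. Question 1.3(b) of [BR] asks whether, even consistently, some larger CO space is not the sum of a standard space and a CO space of size $\aleph_1$. The answer is yes:

**0.3 Theorem.** *Assume $V=L$, and let $\kappa$ be regular, uncountable and not weakly compact. There is an HCO space of size $\kappa$ which is not an ordinal space, is homeomorphic to each of its closed subspaces of size $\kappa$, and whose smaller closed subspaces are ordinal spaces.*

We do not decide whether "strongly Hausdorff" can consistently be omitted from 0.1(2). That is Question 1.3(c) of [BR].

Section 1 proves 0.1(3). Section 2 finds the minimal non-ordinal germs and deduces 0.1(1). Section 3 proves 0.1(2), and Section 4 proves 0.3. The plan of reflecting to $\aleph_1$ and then determining the minimal objects parallels the work of Ishiu and Moore [IM] on linear orders.

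**Notation and standard facts**

$S^\kappa_\omega$ is the set of $\delta<\kappa$ of cofinality $\omega$. "Almost all" means all but nonstationarily many. *Rank* is Cantor–Bendixson rank. A *sequence* has length $\omega$ unless another length is given. Two pointed spaces have the same *germ* if some homeomorphism between open neighbourhoods of the two points sends one point to the other.

Scattered spaces are zero-dimensional and sequentially compact. A non-scattered space has a separable perfect closed subspace, namely an irreducible preimage of $[0,1]$.

Closed subspaces and finite sums of ordinal spaces are ordinal spaces, and ordinal spaces are HCO. Separable ordinal spaces are countable. An ordinal space is determined by its largest rank and the number of points of that rank.

For scattered $K$, let $N(K)$ be the closed set of points with no clopen ordinal neighbourhood. Then $K$ is an ordinal space iff $N(K)=\emptyset$.

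A *fork at $p$* is a pair of closed sets with intersection $\{p\}$, such that $p$ is non-isolated in both and has uncountable character in at least one. The union of a fork is never an ordinal space. If both members are ordinal spaces, the union includes a wedge with centre $p$.

A scattered space is *tame* if every countable union $O$ of clopen sets has countable boundary. Each boundary point is then a $G_\delta$ in $\overline O$, so it has countable character there. Ordinal spaces are tame, and so are closed subspaces of tame spaces. In a tame space countable sets have countable closures: apply the definition to the set of isolated points of the closure.

**0.4 Fact.** *MM implies PFA, and it implies the following.*

(a) *$\mathrm{MA}_{\aleph_1}$. In particular $\mathfrak b\ge\mathfrak p>\aleph_1$, and every 2-colouring of a ladder system on $\omega_1$ can be uniformized [DS].*

(b) *The P-ideal dichotomy [T2]. If $\mathcal I$ is a P-ideal of countable subsets of $Y$, then either some uncountable set has all its countable subsets in $\mathcal I$, or $Y$ is a countable union of sets with no infinite subset in $\mathcal I$.*

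(c) *A first countable, countably compact, non-compact Hausdorff topological space includes a copy of $\omega_1$ [B2].*

(d) *A regular topological space with no uncountable discrete subspace is hereditarily Lindelöf [T1].*

(e) *For regular $\kappa\ge\omega_2$, any two stationary subsets of $S^\kappa_\omega$ reflect at a common ordinal of cofinality $\omega_1$ [FMS].*

(f) *For large regular $\chi$, stationarily many $M\prec H(\chi)$ of size $\aleph_1$ with $\omega_1\subseteq M$ have the following two properties [VW, Kr]. First, if $W\subseteq Y\in M$ and $W\cap a\in M$ for all countable $a\in M$, then $W\cap M=e\cap M$ for some $e\in M$. Second, for $Y\in M$, every countable subset of $Y\cap M$ is included in a countable member of $M$.*

## §1 Recognizing ordinals

**1.1 Definition.** A *chain* in $K$ is a weakly increasing sequence $\langle C_i:i<\kappa\rangle$ of clopen sets. For limit $\delta\le\kappa$ put
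$$O_\delta=\bigcup_{i<\delta}C_i,\qquad B_\delta=\overline{O_\delta}\setminus O_\delta .$$
Call $\delta$ *smooth* if $\overline{O_\delta}$ is open, and *good* if it is smooth and $|B_\delta|\le1$. For closed $F\subseteq K$ we use the chain $\langle C_i\cap F\rangle$ and write $B_\delta(F)$.

The pair $(K,p)$ is *linear of length $\kappa$* if $p$ is not isolated and $K\setminus\{p\}$ is the union of a chain of regular length $\kappa$. Then $p$ has character $\kappa$.

Suppose two linear pairs of uncountable length have the same germ. A witnessing homeomorphism matches the traces of the two sets $O_\delta$ for club many $\delta$. So, for almost all $\delta$, **smoothness of $\delta$ and the value $|B_\delta|$ depend only on the germ.**

**1.2 Claim.** *Let $\langle C_i:i<\varepsilon\rangle$ be a chain in an ordinal space, with $\operatorname{cf}\varepsilon>\omega$. Then $\varepsilon$ is smooth and $B_\varepsilon$ is finite. Club many $\delta<\varepsilon$ are smooth and satisfy $|B_\delta|=|B_\varepsilon|$.*

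*Proof.* Every countable subset of $O_\varepsilon$ lies in some $C_i$, which is a finite union of intervals. So $O_\varepsilon$ has finitely many convex components. Each is $[a,b]$, or $[a,b)$ with $b$ a limit, and $a$ is isolated. The right ends of the half-open components form $B_\varepsilon$. This gives the first assertion.

Club many $\delta$ have the following two properties. The set $O_\delta$ includes the closed components. For each half-open component $[a,b)$ and each $i<\delta$, there are $x\in[a,b)$ and $j<\delta$ with $C_i\cap[a,b)\subseteq[a,x)$ and $[a,x]\subseteq C_j$. For such $\delta$ we have $O_\delta\cap[a,b)=[a,b_\delta)$ for a limit $b_\delta<b$. This gives the second assertion. ∎

The next claim is in the spirit of Baker's characterization of ordinals [Ba].

**1.3 Claim.** *Let $(K,p)$ be linear of length $\kappa$, with every $C_i$ an ordinal space. Then $K$ is an ordinal space iff $\kappa=\omega$ or almost all $\delta\in S^\kappa_\omega$ are good.*

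*Proof.* Necessity is 1.2. For sufficiency let $\kappa>\omega$, and let $D$ be a club whose members of cofinality $\omega$ are good. A limit point $\delta$ of $D$ of uncountable cofinality is also good, by 1.2 applied in $C_\delta$.

Enumerate the limit points of $D$ as $\delta_\xi$ and put $K_\xi=\overline{O_{\delta_\xi}}$. These sets are clopen and increasing. At a limit $\xi$, the set $K_\xi$ adds at most one point to the union of its predecessors. If $\kappa=\omega$, simply put $K_n=C_n$.

Well order $K_0$ and each $K_{\xi+1}\setminus K_\xi$ so as to induce their topologies. Concatenate these orders, insert the points added at limit stages, and put $p$ last. Every segment $\{y:y\le x\}$ is clopen in $K$. So the identity from $K$ to the order topology is continuous, and hence a homeomorphism. ∎

**1.4 Claim** (MM). *In 1.3 let $\kappa\ge\omega_2$. Then $K$ is an ordinal space or includes a wedge with centre $p$.*

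*Proof.* By 0.4(e) and 1.2, almost all $\delta\in S^\kappa_\omega$ are smooth with $B_\delta$ finite. For the same reason $|B_\delta|$ cannot take two different values on stationary subsets of $S^\kappa_\omega$. So there are $n\ge1$ and a club $D$ such that every $\delta\in D\cap S^\kappa_\omega$ is smooth with $|B_\delta|=n$. We induct on $n$. The case $n=1$ is 1.3.

Let $n\ge2$ and $Y=K\setminus\{p\}$. Take $M$ as in 0.4(f) containing these objects, and let $\varepsilon=\sup(M\cap\kappa)$.

The supremum of an increasing sequence from $M\cap\kappa$ is the supremum of an initial segment of a countable set of ordinals in $M$. So it belongs to $M$. Hence $\operatorname{cf}\varepsilon=\omega_1$, and $M\cap D\cap S^\kappa_\omega$ is stationary in $\varepsilon$. By 1.2, $|B_\varepsilon|=n$.

Choose a clopen $W\subseteq C_\varepsilon$ which splits $B_\varepsilon$. Apply 1.2 in $W$ and in $C_\varepsilon\setminus W$. It follows that $W$ splits $B_\delta$ for cofinally many $\delta\in M\cap D\cap S^\kappa_\omega$. Such a $B_\delta$ is included in $M$. It is also included in the set $Y_0$ of points of $Y$ of countable character.

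If $a\in M$ is countable, then $\overline{a\cap Y}$ is a countable compact set belonging to $M$. It has countably many clopen subsets, so they all belong to $M$. Thus $W\cap a\in M$. Choose $e\in M$ with $e\cap M=W\cap M$. By elementarity:

$(*)_1$ $e\cap c$ is clopen in $c$ for every countable compact $c\subseteq Y$.

$(*)_2$ Neither $Y_0\cap e$ nor $Y_0\setminus e$ is included in any $C_i$.

Let $F_0,F_1$ be the closures of the two sets in $(*)_2$. Suppose $y\in F_0\cap F_1\cap Y$, and regard some $C_i\ni y$ as an ordinal. If $y\in Y_0$, sequences from both sets converge to $y$, contradicting $(*)_1$. Otherwise both sets are cofinal below $y$. An increasing sequence alternating between them, together with its limit, again contradicts $(*)_1$.

So $F_0,F_1$ is a fork at $p$. For almost all $\delta$, the sets $B_\delta(F_0)$ and $B_\delta(F_1)$ are disjoint nonempty subsets of $B_\delta$. The induction hypothesis therefore applies to both $F_0$ and $F_1$. Either one of them includes the required wedge, or both are ordinal spaces and their union does. ∎

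For earlier uses of P-ideals of convergent sequences in locally compact spaces, see [EN].

**1.5 Claim** (MM). *Let $K$ be tame and $p\in K$ non-isolated. Suppose every compact subset of $Y=K\setminus\{p\}$ is an ordinal space. Then one of the following holds:*

(a) *$K$ includes a copy of $A(\omega_1)$ with centre $p$;*

(b) *there is a fork at $p$ with both members linear;*

(c) *$(K,p)$ is linear.*

*Proof.* We first show:

$(*)$ Suppose $p$ is non-isolated in the closed set $F$, and no sequence from $F\setminus\{p\}$ converges to $p$. Then $F$ has a chain of uncountable regular length whose union has boundary $\{p\}$.

Choose strictly increasing clopen subsets of $F$ omitting $p$, until $p$ lies in the closure of their union. Pass to a cofinal subchain of regular length. By tameness the length is uncountable. By 1.2 the boundary of the union has finite intersection with each clopen set omitting $p$. Since no sequence converges to $p$, the boundary is finite. Intersecting the chain with a small clopen neighbourhood of $p$ gives $(*)$.

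**Case 1.** No sequence from $Y$ converges to $p$.

Let $O$ be the union given by $(*)$ for $K$. If $p$ is isolated in $K\setminus O$, cover $Y\setminus O$ by a clopen set omitting $p$, and add this set to every member of the chain. This gives (c). Otherwise apply $(*)$ to $K\setminus O$ to get (b).

**Case 2.** Some sequence $s\subseteq Y$ converges to $p$.

Let $\mathcal I$ consist of the countable subsets of $Y$ having finite intersection with every compact subset of $Y$. It is a P-ideal, since countable subsets of $K$ have metrizable closures. The first alternative of 0.4(b) gives (a).

So let $Y=\bigcup_nY_n$, where no sequence from any one $Y_n$ converges to $p$. If $p\notin\overline{Y_n}$ for all $n$, then $Y$ is $\sigma$-compact and (c) holds. Otherwise let $p\in F=\overline{Y_n}$.

Suppose points $t_k\in F\setminus\{p\}$ converge to $p$. Cover them by a countable union $O$ of clopen subsets of $F$ omitting $p$. Then $p$ has countable character in $\overline O$, and $Y_n\cap O$ is dense there. So a sequence from $Y_n$ converges to $p$, a contradiction.

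Hence $(*)$ applies to $F$. The resulting linear subspace and $(s\setminus F)\cup\{p\}$ give (b). ∎

**1.6 Proof of 0.1(3).** Necessity is clear. Suppose $K$ satisfies the two conditions. It has no separable perfect subspace, so it is scattered.

Suppose a countable union $O$ of clopen sets has uncountable boundary $R$. Then $R$ is not separable, so it has uncountably many isolated points. Each of these is a $G_\delta$ in $\overline O$, and so is the limit of a sequence from $O$. The closure of $\aleph_1$ such sequences is a non-tame space of density $\le\aleph_1$, which is impossible. So $K$ is tame.

If $K$ is not an ordinal space, pass to a clopen subset and assume $N(K)=\{p\}$. We claim that every linear $(F,p)$ with $F\subseteq K$ is an ordinal space. By 1.3 and 1.4 we need only consider length $\omega_1$.

Suppose stationarily many $\delta$ are not good in $F$. For each such $\delta$ choose two sequences, as follows.

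- If $|B_\delta|\ge2$, take sequences in $O_\delta$ converging to distinct points of $B_\delta$.
- Otherwise take sequences converging to the point of $B_\delta$, one in $O_\delta$ and one outside $\overline{O_\delta}$.

This is possible because points of $B_\delta$ have countable character in the ordinal space $C_\delta$. These $\delta$ remain not good in the closure of all the chosen sequences. That closure has density $\le\aleph_1$, contradicting 1.2.

Now every alternative of 1.5 is impossible. ∎

## §2 The minimal non-ordinal germs

**2.1 Definition.** The pair $(K,p)$ is *critical* if $K$ is scattered and not an ordinal space, and every closed non-ordinal $F\subseteq K$ contains $p$ and has the same germ at $p$ as $K$.

**2.2 Theorem** (MM). *If $(K,p)$ is critical, then $p$ is the centre of a clopen wedge or of a clopen copy of $A(\omega_1)$.*

By criticality it is enough to find a closed subspace of this kind. So, toward a contradiction, we assume through 2.7:

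**2.3 Hypothesis.** *$(K,p)$ is critical, and $p$ is not the centre of any wedge or copy of $A(\omega_1)$ in $K$.*

Put $Y=K\setminus\{p\}$. Its compact subsets are ordinal spaces. We may at any time replace $K$ by a closed non-ordinal subspace.

**2.4 Claim.** *Separable closed subspaces of $K$ are countable.*

*Proof.* Otherwise we may assume that $K$ is separable and uncountable. Clopen sets omitting $p$ are separable ordinal spaces, so compact subsets of $Y$ are countable.

Let $\xi\le\omega_1$ be least such that the derivative $K^{(\xi)}$ is an ordinal space. At most one of its points lacks a countable neighbourhood, so it has size $\le\aleph_1$. For $\eta<\xi$, the space $K^{(\eta)}$ has the germ of $K$ at $p$. So it is separable and has countably many isolated points. Thus $|K|=\aleph_1$, and $p$ has character $\aleph_1$.

By 0.4(a), every countable subset of $Y$ accumulating at $p$ includes a sequence converging to $p$. In particular there is such a sequence $s$. Also by 0.4(a), the ideal $\mathcal I$ defined in 1.5 is a P-ideal. By 0.4(b) and 2.3, some uncountable $H\subseteq Y$ includes no sequence converging to $p$.

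Each point of $\overline H\setminus\{p\}$ is in the closure of a countable subset of $H$. Hence countable subsets of $F=\overline H\cup s$ have countable closures. Every neighbourhood of $p$ in $F$ is uncountable, so none is separable.

But $F$ is not an ordinal space, because in $F$ the point $p$ has uncountable character and is the limit of a sequence. This contradicts criticality. ∎

**2.5 Claim.** *$K$ is tame.*

*Proof.* Suppose $O=\bigcup_nC_n$, with the $C_n$ disjoint and clopen, has uncountable boundary $R$. Clopen sets omitting $p$ are tame, so every neighbourhood of $p$ contains all but countably many points of $R$. In particular $p\in R$. We may assume $K=\overline O$. Regard each $C_n$ as an ordinal.

By 2.4, $R$ has uncountably many isolated points. Using 2.4 again, choose recursively distinct isolated points $r_\alpha$ of $R$ and clopen sets $V_\alpha$ $(\alpha<\omega_1)$ such that:

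- $V_\alpha\cap R=\{r_\alpha\}$;
- $V_\alpha$ contains no right endpoint of a convex component of $V_\beta\cap C_n$, for $\beta<\alpha$ and $n<\omega$.

Fix $x\in C_n$. As $\alpha$ increases through the indices with $x\in V_\alpha$, the right endpoint of the component of $x$ in $V_\alpha\cap C_n$ strictly decreases. So $x$ lies in only finitely many $V_\alpha$.

Choose sequences $s_\alpha\subseteq O$ converging to $r_\alpha$. For $\beta\ne\alpha$ the set $s_\alpha\cap V_\beta$ is finite. Apply $\mathrm{MA}_{\aleph_1}$ to the finite partial functions from $\omega_1$ to $2$. We get an uncountable, co-uncountable $J\subseteq\omega_1$ such that, for each $\alpha$, infinitely many points of $s_\alpha$ lie in no $V_\beta$ with $\beta\in J\setminus\{\alpha\}$. Put
$$F=K\setminus\bigcup_{\beta\in J}(V_\beta\setminus\{r_\beta\}).$$
For $\alpha\notin J$ the point $r_\alpha$ is in the boundary of $O\cap F$. So $F$ is not tame, and hence not an ordinal space.

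The $r_\beta$ with $\beta\in J$ form an uncountable set of isolated points of $F$, and each neighbourhood of $p$ contains all but countably many of them. The space $K$ has no such set, since its isolated points lie in $\bigcup_nC_n$. So the two germs differ, a contradiction. ∎

**2.6 Reduction.** By 1.5 and 2.3, $K$ has a linear non-ordinal subspace. So assume $(K,p)$ is linear, with chain $\langle C_i\rangle$. By 1.3 and 1.4 its length is $\omega_1$.

For $y\in Y$ let $\pi(y)$ be the least $i$ with $y\in C_i$. Call a set *unbounded* if it lies in no $C_i$. Put
$$Z=\bigcup\{B_\delta:\delta<\omega_1\text{ limit}\}.$$
This set is closed in $Y$ and unbounded, and each $Z\cap C_i$ is countable. If $Z\cup\{p\}$ is not an ordinal space, replace $K$ by it and define $Z$ anew. So we may assume that one of the following holds:

(I) every $C_i$ is countable;

(II) $Z\cup\{p\}$ is an ordinal space.

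The set $Z$ is first countable, countably compact and not compact. By 0.4(c) it includes a copy of $\omega_1$, which is necessarily closed in $Y$. By 1.2, for $\delta$ in some club $E$, the $\delta$-th boundary of this copy is a single point $z_\delta$. Put $\Lambda=\{z_\delta:\delta\in E\}$. This is again a closed copy of $\omega_1$. For every limit point $\delta$ of $E$,
$$\Lambda\cap\pi^{-1}(\delta)=B_\delta(\Lambda)=\{z_\delta\}.$$
From now on $\delta$ ranges over limit points of $E$.

The same argument finds a closed copy of $\omega_1$ in any closed unbounded subset of $Y$. Since there is no wedge at $p$, we get:

$(*)_1$ Every closed unbounded subset of $Y$ meets $\Lambda$.

Next we show:

$(*)_2$ $S=\{\delta:|B_\delta|\ge2\}$ is stationary.

If not, then by 1.3 stationarily many non-smooth $\delta$ have $B_\delta=\{z_\delta\}$. Split them into stationary sets $T_0,T_1$, and let
$$F=K\setminus\bigcup_{\delta\in T_1}(C_\delta\setminus\overline{O_\delta}).$$
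This is a closed set including $\Lambda$. In $F$ the members of $T_0$ remain non-smooth, so $F$ is not an ordinal space. The members of $T_1$ become smooth, so the germ at $p$ has changed. This contradiction proves $(*)_2$.

For $\delta\in S$ choose $b_\delta\in B_\delta\setminus\{z_\delta\}$ and a sequence $s_\delta\subseteq O_\delta\setminus\Lambda$ converging to $b_\delta$.

**2.7 End of the proof of 2.2.** We find disjoint stationary $S_0,S_1\subseteq S$ and a closed $F\supseteq\Lambda$ such that
$$b_\delta\in B_\delta(F)\ \text{ for }\delta\in S_0,\qquad B_\delta(F)=\{z_\delta\}\ \text{ for }\delta\in S_1 .$$
The first condition makes $F$ non-ordinal. The second makes its germ different from that of $K$. So this will be the contradiction.

**Case I.** The set $T=Y\setminus\Lambda$ is locally compact and locally countable, of size $\aleph_1$. The argument that follows is a variant of Balogh's in [B1].

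Let $\mathcal J$ be the ideal of countable closed discrete subsets of $T$. It is a P-ideal, because any countably many of its members lie in one countable locally compact set $C_i\setminus\Lambda$.

By $(*)_1$, every uncountable subset of $T$ accumulates at a point of $\Lambda$. So it includes a sequence converging to that point, and this sequence is in $\mathcal J$. Applying 0.4(b) inside any given uncountable set, we obtain:

$(*)_3$ Every uncountable subset of $T$ includes an uncountable set which is closed and discrete in $T$.

Let $\mathbb P$ consist of the pairs $(a,W)$ with $a\subseteq T$ finite and $W\subseteq T$ compact open. Say that $(a',W')$ extends $(a,W)$ if $a'\supseteq a$, $W'\supseteq W$ and $a'\cap W\subseteq a$.

This poset is Knaster. Given $\aleph_1$ conditions, assume that their first coordinates have equal size and form a $\Delta$-system. By finitely many applications of $(*)_3$, assume that the union $H$ of the first coordinates is closed discrete. Finally assume that the finite sets $a\cup(W\cap H)$ form a $\Delta$-system with root $r$, and that $a\cap r$ is constant. For any two remaining conditions we have $a'\cap W\subseteq a'\cap r\subseteq a$, and symmetrically. So their coordinatewise union extends both.

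Apply $\mathrm{MA}_{\aleph_1}$ to the finite support product of $\omega$ copies of $\mathbb P$. This shows that $T$ is a countable union of closed discrete sets. So we can split $S$ into stationary sets $S_0,S_1$ such that $R=\{b_\delta:\delta\in S_0\}$ is closed in $T$.

The conditions with $W\cap R=\emptyset$ form a Knaster poset, by the same proof. For such $W$ and $\delta\in S_0$, the set $s_\delta\cap W$ is finite. So $\mathrm{MA}_{\aleph_1}$ gives $J\subseteq T$ such that:

- $J\cap s_\delta$ is infinite for $\delta\in S_0$;
- $J\cap W$ is finite for each compact open $W\subseteq T\setminus R$.

Then $F=J\cup R\cup\Lambda\cup\{p\}$ is closed, and its non-isolated points lie in $R\cup\Lambda\cup\{p\}$. It is as required.

**Case II.** By 1.2 we may assume $B_\delta(Z\cup\{p\})=\{z_\delta\}$ for all $\delta\in S$. For $x\in B_\delta\setminus\{z_\delta\}$ choose a clopen $W_x\ni x$ disjoint from $Z\cap O_\delta$.

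The set $\pi[W_x\cap O_\delta]$ has no limit point $\gamma<\delta$, since otherwise $W_x$ would meet $B_\gamma$. As $B_\delta$ is countable, a single ladder $\ell_\delta$ in $\delta$ includes each of these sets modulo a finite set.

Split $S$ into stationary sets $S_0,S_1$. By uniformization there is $J\subseteq\omega_1$ such that $\ell_\delta\setminus J$ is finite for $\delta\in S_0$, and $\ell_\delta\cap J$ is finite for $\delta\in S_1$. Let
$$F=\overline{\pi^{-1}[J]}\cup\Lambda\cup\{p\}.$$
For $\delta\in S_0$, a tail of $s_\delta$ lies in $F$.

Note that $F\subseteq\pi^{-1}[J]\cup Z\cup\{p\}$. So for $\delta\in S_1$ and $x\in B_\delta\setminus\{z_\delta\}$, the set $F\cap W_x\cap O_\delta$ lies in some $C_i$ with $i<\delta$. Thus $x\notin B_\delta(F)$, and $F$ is as required. ∎

**2.8 Proof of 0.1(1).** Let $X$ be HCO. A nonempty CO space has a clopen singleton, so $X$ is scattered.

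Suppose $X$ is not an ordinal space. Choose a closed non-ordinal $K\subseteq X$ whose largest rank $\alpha$ is as small as possible. Passing to a clopen subset, assume $K^{(\alpha)}=\{p\}$.

A closed non-ordinal $F\subseteq K$ must have $F^{(\alpha)}=\{p\}$. Since $K$ is CO, there is a homeomorphism of $F$ onto a clopen subset of $K$. It preserves rank, so it fixes $p$. Thus $(K,p)$ is critical, and by 2.2 it includes $A(\omega_1)$ or a wedge.

Neither of these is CO. The first has no clopen copy of $\omega+1$, and $\kappa+1+\mu^*$ has no clopen copy of $\kappa+1$. This is a contradiction. ∎

## §3 Strongly Hausdorff CO spaces

**3.1 Observation.** *Hereditarily collectionwise normal spaces and retractive spaces are strongly Hausdorff.*

*Proof.* Let $D\subseteq X$ be discrete and nonempty, and put $D'=\overline D\setminus D$. In the first case, expand $D$ to a discrete open family in $X\setminus D'$.

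In the second case, let $r$ retract $X$ onto $\overline D$, and let $s$ retract $X$ onto the closed set $D\cup r^{-1}[D']$. Put $U_x=r^{-1}(x)\cap s^{-1}(x)$. An accumulation point $t$ of this disjoint clopen family lies in $r^{-1}[D']$. So $t=s(t)\in\overline D$, and $t\notin D$. ∎

For the rest of the section, assume MM and let $X$ be a strongly Hausdorff CO space. Every germ of a closed subspace of $X$ then occurs in $X$.

The sets $U_x$ of 0.2(5) may be shrunk at will. For any closed sets $F_x\subseteq U_x$, the set
$$D'\cup\bigcup_{x\in D}F_x$$
is closed, and each $F_x$ is clopen in it. We call it the *sum of the $F_x$ along $D$*.

A separable closed subspace of $X$ has no uncountable discrete subset. By 0.4(d) it is hereditarily Lindelöf, hence first countable. In particular $X$ is sequentially compact.

The next two proofs build on the rank arguments used in [BR] for images of ordered spaces. The notion of content is adapted from [Sh, §2].

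**3.2 Theorem.** *$X$ is scattered.*

*Proof.* Suppose not. For closed $F$, let $I$ be the closure of its set of isolated points. Say that $x$ has *colour* $n<\omega$ in $F$ if

- $x$ is an isolated point of $I\cap\overline{F\setminus I}$, and
- $n$ is the largest integer such that $x$ is in the closure of the set of points of rank $n$.

Colour depends only on the germ. A coloured point is not a limit of other coloured points, and it has no scattered neighbourhood.

$(*)_1$ For each $n$, every non-scattered closed set includes a closed set with exactly one coloured point, and that point has colour $n$.

To see this, take a separable perfect closed subset. It is first countable, so it includes disjoint perfect closed sets $P_k$ converging to a point $x$ outside them. Iterating this shows that each $P_k$ includes a copy of $\omega^n+1$. Take $x$, the $P_k$ for even $k$, and such a copy inside $P_k$ for odd $k$.

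The *content* of an open subset of $F$ is the set of colours occurring in it. Define closed sets $Z_\xi(F)$ as follows.

- $Z_0(F)$ is the closure of the set of coloured points.
- $x\in Z_{\xi+1}(F)$ iff each neighbourhood of $x$ includes two open sets which meet $Z_\xi(F)$ and have disjoint contents.
- At limit stages take intersections.

These sets decrease, and membership in them depends only on the germ. Call $F$ *founded* if some $Z_\xi(F)$ is empty.

Let $a\subseteq\omega$ be infinite. Call a point *$a$-marked* if it is a limit both of points of colour $\min a$ and of points of other colours. An *$(a,\xi)$-point* is an $a$-marked point of $Z_\xi$ with a base of clopen neighbourhoods, one of which is founded, has content included in $a$, and contains no other $a$-marked point.

For fixed $a$, any set $D$ of such points of $X$, with varying $\xi$, is discrete. Let $F(D)$ be a sum along $D$ of small clopen neighbourhoods of this kind. We can place it inside any given open set including $\overline D$.

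$(*)_2$ $F(D)$ is founded, and its content is included in $a$.

Indeed, the points of $D'$ are limits of other points of colour $\min a$, so they are not coloured. For large $\zeta$ we have $Z_\zeta(F(D))\subseteq D'$. Every open set meeting $D'$ has $\min a$ in its content, so $Z_{\zeta+1}(F(D))=\emptyset$.

$(*)_3$ For all $a$ and $\xi$, the space $X$ has an $(a,\xi)$-point.

We induct on $\xi$. Split $a\setminus\{\min a\}$ into infinite sets $a_n$ $(n<\omega)$.

If $\xi=0$, choose distinct points $y_n$ in a perfect set.

If $\xi>0$, choose $(a_n,\eta)$-points $x_{n,\eta}$ and let $D_n=\{x_{n,\eta}:\eta<\xi\}$. By moving to a clopen copy of $F(D_n)$, we may assume that $D_n$ lies in a clopen subset of $X$ with content included in $a_n$. Choose
$$y_n\in\bigcap_{\eta<\xi}\overline{\{x_{n,\zeta}:\eta\le\zeta<\xi\}}.$$
Comparing contents shows that the $y_n$ are distinct.

In either case no $y_n$ has a scattered neighbourhood. Passing to a subsequence, assume the $y_n$ converge to a point $x$ different from all of them. Take neighbourhoods $U_n$ of $y_n$ as in 0.2(5), and closed sets $F_n\subseteq U_n$ as follows.

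- For odd $n$, use $(*)_1$ with colour $\min a$.
- For even $n$ and $\xi=0$, use $(*)_1$ with a colour from $a_n$.
- For even $n$ and $\xi>0$, let $F_n=F(D)$, where $D$ is the part of $D_n$ in a small closed neighbourhood of $y_n$.

Let $F=\{x\}\cup\bigcup_nF_n$. The sets $F_n$ are clopen in $F$ and converge to $x$. As in $(*)_2$, $F$ is founded and has content included in $a$. Its only $a$-marked point is $x$.

For even $n$, the sets $F_n$ have pairwise disjoint contents and meet $Z_\eta(F)$ for all $\eta<\xi$. So $x\in Z_\xi(F)$. A clopen copy of $F$ in $X$ now gives $(*)_3$.

Finally, in a founded subspace the sets $Z_\xi$ strictly decrease until they vanish. So $(*)_3$ is impossible for $\xi=|X|^+$. ∎

Call a germ *frequent* if $X$ has it at infinitely many points. A *subgerm* of a germ is the germ of a closed subspace at the same point. A point with germ $g$ is a *$g$-point*.

**3.3 Claim.** *If $x\in F\subseteq X$ with $F$ closed, and the germ $h$ of $F$ at $x$ differs from that of $X$, then $h$ is frequent. Consequently subgerms of frequent germs are frequent.*

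*Proof.* Suppose $X$ has exactly $m<\omega$ $h$-points. Choose a clopen $U\ni x$ omitting them. Then $(X\setminus U)\cup(F\cap U)$ has more than $m$ $h$-points, so it has no clopen copy in $X$. ∎

**3.4 Claim.** *If $g$ is frequent and $h$ is a subgerm of $g$ of the same rank, then $h=g$.*

*Proof.* Suppose $h\ne g$, and let $\rho$ be their rank. The set $D$ of $g$-points of $X$ is infinite and discrete. Choose the $U_x$ $(x\in D)$ clopen, with $x$ the only point of rank $\ge\rho$ in $U_x$.

In any closed subspace, define the *depth* of a point to be its rank in the closure of the set of $g$-points. Points outside that closure have depth $-1$. Depth depends only on the germ. The largest depth in $X$ is some $\beta\ge1$, and it is attained on a finite set $Q$.

In the sum of the $U_x$ along $D$, the points of rank $\rho$ are exactly those of $D$. So this sum has no $h$-points, and each $q\in Q$ has depth $\beta$ in it. Its germ at $q$ is therefore not frequent. By 3.3 it is the germ of $X$ at $q$.

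Hence the closure of the set of $h$-points of $X$ misses $Q$. By compactness, the depths of the points of this closure are bounded by some ordinal $\gamma<\beta$.

Choose $z\in\overline D$ of depth $\gamma+1$, points $z_n$ of depth $\gamma$ converging to $z$, and disjoint clopen sets $V_n\ni z_n$. Form a new sum along $D$. For $x\in D\cap V_n$ with $n$ odd, use a closed subset of $U_x$ with germ $h$ at $x$. For all other $x$, use $U_x$.

In this sum $z$ is a limit of $h$-points and has depth $>\gamma$. So its germ does not occur in $X$, a contradiction. ∎

**3.5 Proof of 0.1(2).** The germs at the centres of $A(\omega_1)$ and $\kappa+1+\mu^*$ have different subgerms of the same rank, given by $\omega+1$ and $\kappa+1$. By 3.4 they are not frequent. So by 2.2, no critical germ is frequent.

Let $p$ be isolated in $N(X)$, and let $K$ be clopen with $K\cap N(X)=\{p\}$. Suppose some closed non-ordinal $F\subseteq K$ has a frequent germ at $p$. Choose such an $F$ with the rank of $p$ least. By 3.3 and 3.4, $(F,p)$ is critical, which we have just excluded.

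So no such $F$ exists. By 3.3, $(K,p)$ is critical. Thus $p$ is the centre of a clopen wedge or a clopen copy of $A(\omega_1)$, and its germ is not frequent.

Suppose $N(X)$ is infinite. Then it has isolated points $x_n$ with distinct germs $g_n$, converging to some point $x$. Choose clopen $U_n\ni x_n$ as in 0.2(5), with $U_n\cap N(X)=\{x_n\}$. For infinite $a\subseteq\omega$, let $K_a$ be a clopen copy of $\{x\}\cup\bigcup_{n\in a}U_n$, and let $y_a\in K_a$ correspond to $x$.

The set $K_a$ has $g_n$-points only for $n\in a$. Every neighbourhood of $y_b$ has $g_n$-points for all but finitely many $n\in b$. So $y_b\notin K_a$ when $a\cap b$ is finite.

An uncountable almost disjoint family therefore gives an uncountable discrete set. It lies in the closure of the countable set of points having one of the germs $g_n$. This is impossible.

So $N(X)$ is finite, and $X$ is a finite sum of an ordinal space, wedges and copies of $A(\omega_1)$. Such a space is a continuous image of a compact ordered space. By [BR, Theorem 1.1] it is standard. The same theorem shows that standard spaces are CO. ∎

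## §4 Large HCO spaces

Splitting points along ladders is a familiar way of building two-to-one preimages of $\omega_1$. We show that with strong club guessing it produces HCO spaces, at larger cardinals as well.

**4.1 Hypothesis.** *$\kappa$ is regular and uncountable, and:*

1. *$S\subseteq S^\kappa_\omega$ is stationary and does not reflect;*
2. *for $\delta\in S$, the sequence $\langle\delta_n:n<\omega\rangle$ is increasing and cofinal in $\delta$;*
3. *for every club $C\subseteq\kappa$ and almost all $\delta\in S$, eventually $\delta_n\in C$.*

In $L$ this holds for every $\kappa$ as in 0.3. Jensen [Je] gives $S$. Ishiu [Is] proved that in $L$ every uncountable regular non-ineffable $\kappa$ carries a strong club guessing sequence. This consists of cofinal sets $c_\delta\subseteq\delta$ such that every club includes a tail of $c_\delta$ for almost all $\delta$. Choose the $\delta_n$ from $c_\delta$.

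**4.2 Claim.** *Every club $C$ includes a club $E$ such that, for every limit point $\delta$ of $E$ lying in $S$, eventually $\delta_n\in E$.*

*Proof.* Choose clubs $C\supseteq E_1\supseteq E_2$ such that the ladders at points of $S\cap E_1$ are eventually in $C$, and those at points of $S\cap E_2$ are eventually in $E_1$. Let $T$ be the set of limit points of $E_1$ lying in $S\setminus E_2$. For $\delta\in T$ put
$$a_\delta=\{\min(E_1\setminus\delta_n):n<\omega\}.$$
This is a cofinal subset of $\delta$ of type $\omega$.

The sets $a_\delta$ can be made pairwise disjoint by removing a finite set from each. We prove this for the indices $\delta\le\beta$ by the usual induction on $\beta\le\kappa$. At a limit $\beta$, take a closed unbounded subset of $\beta$ which contains $0$ and misses $T$. Between consecutive points $\gamma<\gamma'$ of this set, apply the induction hypothesis. Then remove from $a_\delta$ also the finite set $a_\delta\cap(\gamma+1)$, and the finite set $a_\delta\cap a_\beta$ if $\beta\in T$.

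For each $\delta\in T$, add to $E_1$ a tail of its ladder. Choose the tail so that it lies in $C$ and the corresponding points of $a_\delta$ have not been removed. Each gap of $E_1$ receives finitely many new points. So the resulting set $E$ is a club with the same limit points as $E_1$, and it is as required. ∎

**4.3 Definition.** Obtain $H$ from $\kappa+1$ by replacing each $\delta\in S$ with two points $\delta^0,\delta^1$. Let $\pi:H\to\kappa+1$ be the projection. Write $H(\beta,\alpha]$ for $\pi^{-1}(\beta,\alpha]$, and similarly for other intervals.

The point $0$ is isolated. Any other unsplit point $\alpha$ has basic neighbourhoods $H(\beta,\alpha]$. The basic neighbourhoods of $\delta^e$ are
$$\{\delta^e\}\cup\bigcup\{H(\delta_n,\delta_{n+1}]:n\ge m,\ n\equiv e\ (\mathrm{mod}\ 2)\},\qquad m<\omega.$$

The topology is Hausdorff, the basic sets are clopen, and $\pi$ is continuous. By induction on $\alpha$, each $H[0,\alpha]$ is compact and each point $x$ has rank $\le\pi(x)$.

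**4.4 Claim.** *$H[0,\alpha]$ is an ordinal space for $\alpha<\kappa$, but $H$ is not.*

*Proof.* Induct on $\alpha$. Successor steps are trivial. If $\operatorname{cf}\alpha=\omega$, apply 1.3 to a basic neighbourhood of each point over $\alpha$. If $\operatorname{cf}\alpha>\omega$, apply 1.3 to the chain of sets $H[0,\gamma]$, with $\gamma$ running through a club of $\alpha$ of type $\operatorname{cf}\alpha$ which misses $S$.

For the chain $\langle H[0,i]:i<\kappa\rangle$ we have $|B_\delta|=2$ on $S$. So $H$ is not an ordinal space. ∎

**4.5 Claim.** *Every closed $F\subseteq H$ of size $\kappa$ is homeomorphic to $H$.*

*Proof.* If $G\subseteq H$ is closed and of size $\kappa$, then $\pi[G]\cap\kappa$ is a club. By 4.1(3), for almost all $\delta$ every point over $\delta$ is an accumulation point of $G$.

By induction on $\xi<\kappa$, the derivative $F^{(\xi)}$ therefore includes the preimage of a club. A diagonal intersection gives a club $C$ such that, for $\gamma\in C$, every point over $\gamma$ belongs to $F$ and has rank exactly $\gamma$ in both $F$ and $H$. Take $E\subseteq C$ as in 4.2.

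A *block* is either $H[0,\gamma']$ with $\gamma'=\min E$, or $H(\gamma,\gamma']$ with $\gamma<\gamma'$ consecutive in $E$. A block and its intersection with $F$ are ordinal spaces. Both have largest rank $\gamma'$, attained exactly on $\pi^{-1}(\gamma')$. So they are homeomorphic.

Define $h:F\to H$ by such homeomorphisms on the blocks. The remaining points of $H$ lie over $\kappa$ or over limit points of $E$, and they all belong to $F$. Let $h$ be the identity on them.

The map $h$ is a bijection, and it is continuous on the blocks, which are open. By 4.2, each remaining point has a base of neighbourhoods $V$ defined using only endpoints from $E$. For these $V$ we have $h[F\cap V]=V$. So $h$ is a homeomorphism. ∎

**4.6 Proof of 0.3.** By 4.4, a closed subspace of $H$ of size $<\kappa$ is homeomorphic to an ordinal below $\kappa$. The clopen ordinal spaces $H[0,\alpha]$ have ranks unbounded in $\kappa$, so such a subspace has a clopen copy in $H$. With 4.5 this shows that $H$ is CO. Each closed subspace is an ordinal space or a copy of $H$, so $H$ is HCO. ∎

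**4.7 Conclusion.** *In $L$, Question 1.3(b) of [BR] has a positive answer, with examples of arbitrarily large size. Also, 0.1(3) fails in $L$.*

*Proof.* Take $H$ for a successor cardinal $\kappa\ge\omega_2$. Being HCO, it includes no wedge and no copy of $A(\omega_1)$. So every standard summand of $H$ is an ordinal space.

The summand containing the top point is not an ordinal space and has size $\kappa$. Thus $H$ is not the sum of a standard space and a space of size $\aleph_1$. Finally, its closed subspaces of density $\le\aleph_1$ have size $<\kappa$, so they are ordinal spaces. ∎

## References

[Ba] J. W. Baker, *Compact spaces homeomorphic to a ray of ordinals*, Fund. Math. 76 (1972).

[B1] Z. Balogh, *Locally nice spaces under Martin's axiom*, Comment. Math. Univ. Carolin. 24 (1983).

[B2] Z. Balogh, *On compact Hausdorff spaces of countable tightness*, Proc. Amer. Math. Soc. 105 (1989).

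[BBR] M. Bekkali, R. Bonnet and M. Rubin, *Compact interval spaces in which all closed subsets are homeomorphic to clopen ones, I, II*, Order 9 (1992).

[BR] R. Bonnet and M. Rubin, *A classification of CO spaces which are continuous images of compact ordered spaces*, Topology Appl. 155 (2008), 375–411; arXiv:0706.1686.

[BS] R. Bonnet and S. Shelah, *On HCO spaces. An uncountable compact $T_2$ space, different from $\aleph_1+1$, which is homeomorphic to each of its uncountable closed subspaces*, Israel J. Math. 84 (1993).

[DS] K. Devlin and S. Shelah, *A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$*, Israel J. Math. 29 (1978).

[EN] T. Eisworth and P. Nyikos, *Antidiamond principles and topological applications*, Trans. Amer. Math. Soc. 361 (2009).

[FMS] M. Foreman, M. Magidor and S. Shelah, *Martin's Maximum, saturated ideals, and non-regular ultrafilters, I*, Ann. of Math. 127 (1988).

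[Is] T. Ishiu, *Club guessing sequences and filters*, J. Symbolic Logic 70 (2005).

[IM] T. Ishiu and J. T. Moore, *Minimality of non $\sigma$-scattered orders*, Fund. Math. 205 (2009).

[Je] R. B. Jensen, *The fine structure of the constructible hierarchy*, Ann. Math. Logic 4 (1972).

[Kr] J. Krueger, *Guessing models imply the singular cardinal hypothesis*, arXiv:1903.10476.

[Ro] J. Roitman, *A space homeomorphic to each uncountable closed subspace under CH*, Topology Appl. 55 (1994).

[Sh] S. Shelah, *Factor = quotient, uncountable Boolean algebras, number of endomorphism and width*, Math. Japon. 37 (1992).

[T1] S. Todorčević, *Partition Problems in Topology*, Contemp. Math. 84, Amer. Math. Soc., 1989.

[T2] S. Todorčević, *A dichotomy for P-ideals of countable sets*, Fund. Math. 166 (2000).

[VW] M. Viale and C. Weiß, *On the consistency strength of the proper forcing axiom*, Adv. Math. 228 (2011); arXiv:1012.2046.
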